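\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nc}{\newcommand}
\nc{\bZ}{\mathbb{Z}}
\nc{\bQ}{\mathbb{Q}}
\nc{\bR}{\mathbb{R}}
\nc{\bC}{\mathbb{C}}
\nc{\bA}{\mathbb{A}}
\nc{\bGm}{\mathbb{G}_m}
\nc{\bGa}{\mathbb{G}_a}
\nc{\fa}{\mathfrak{a}}
\nc{\faQ}{\mathfrak{a}_{\mathbb{Q}}}
\nc{\fg}{\mathfrak{g}}
\nc{\fn}{\mathfrak{n}}
\nc{\ft}{\mathfrak{t}}
\nc{\fu}{\mathfrak{u}}
\nc{\fI}{\mathfrak{i}^+}
\nc{\crho}{\check{\rho}}
\nc{\td}{\mathrm{d}}
\nc{\dtt}{\frac{\td t}{t}}
\nc{\FG}{\mathrm{FG}}
\nc{\Ad}{\mathrm{Ad}}
\nc{\Lie}{\mathrm{Lie}}
\nc{\SL}{\mathrm{SL}}
\nc{\tr}{\mathrm{tr}}
\nc{\supp}{\mathrm{supp}}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Yi's theorem: for a simple group $G$, a $G$-connection on $\bGm$ that is regular singular with unipotent monodromy at $0$ and has slope $1/h$ at $\infty$ is a Frenkel-Gross connection. The proof minimizes a weighted degree over polynomial gauge transformations, and shows that any minimizer is already in Frenkel-Gross form.
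\end{abstract}

\title{An Elementary Proof of the Physical Rigidity of the Frenkel-Gross Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Frenkel-Gross connection}
Let $G$ be a connected complex algebraic group with simple Lie algebra $\fg$, of rank $\ell$ and Coxeter number $h$. Choose a maximal torus and a Borel subgroup $T\subset B$. They determine the set of roots $\Phi$, the simple roots $\alpha_1,\dots,\alpha_\ell$ and the highest root $\theta$. Choose nonzero root vectors $E_\alpha\in\fg_\alpha$, and put $N=\sum_iE_{-\alpha_i}$ and $E=E_\theta$. The \emph{Frenkel-Gross connections} are the $G$-connections
\begin{equation}\label{eq:FG}
\nabla_{\FG,\lambda}=\td+(N+\lambda tE)\dtt,\qquad\lambda\in\bC^\times,
\end{equation}
on $\bGm=\mathrm{Spec}\,\bC[t,t^{-1}]$. They were introduced in \cite{FG}, where they are shown to be regular singular with principal unipotent monodromy at $0$, of slope $1/h$ at $\infty$, and cohomologically rigid. By a theorem of Zhu \cite{Zhu}, they are the de Rham counterparts of the Kloosterman sheaves of Heinloth, Ng\^o and Yun \cite{HNY}.

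\subsection{Main results}
Frenkel and Gross expected these local properties to characterize \eqref{eq:FG}. The corresponding $\ell$-adic prediction is \cite[Conjecture 7.2]{HNY}. We give a new proof of the following theorem of Yi \cite[Theorem 1]{Yi}, which confirms their expectation.

\begin{thm}\label{t:main}
Let $\nabla$ be a $G$-connection on $\bGm$. Assume that
\begin{enumerate}
\item at $0$, it is regular singular and its monodromy is unipotent;
\item at $\infty$, its slope is $\frac1h$.
\end{enumerate}
Then $\nabla$ is isomorphic to $\nabla_{\FG,\lambda}$ for some $\lambda\in\bC^\times$.
\end{thm}

In \cite{Yi} the group is denoted by $\check G$ and is of adjoint type. The isogeny type plays no role in our proof.

A $G$-connection on $\bGm$ is \emph{physically rigid} if its isomorphism class is determined by those of its restrictions to the formal punctured disks at $0$ and $\infty$. As in \cite{Yi}, the theorem has the following consequence.

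\begin{cor}\label{c:rigid}
For every $\lambda\in\bC^\times$, the connection $\nabla_{\FG,\lambda}$ is physically rigid.
\end{cor}
\begin{proof}
By Theorem \ref{t:main}, it is enough to recover $\lambda$ from the formal isomorphism class at $\infty$. This is known \cite{KS}, and can be seen as follows. Let $\crho$ be half the sum of the positive coroots. The gauge transformation $t^{-\crho/h}$ takes $\nabla_{\FG,\lambda}$ to
\[
\td+\big(t^{1/h}(N+\lambda E)+\crho/h\big)\dtt.
\]
So for every representation $V$, the eigenvalues of $N+\lambda E$ on $V$ are the coefficients of $t^{1/h}\dtt$ on the diagonal of the Levelt-Turrittin form of the associated connection. Hence the formal class determines all the traces $\tr_V\big((N+\lambda E)^k\big)$, and therefore the value at $N+\lambda E$ of every invariant polynomial. The line $N+\bC E$ lies in a Kostant slice, whose points are separated by invariant polynomials \cite{Ko}.
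\end{proof}

For $G=\SL_n$ and principal unipotent monodromy, Theorem \ref{t:main} is due to Kamgarpour and Sage \cite{KS}. They classified formal connections of slope $1/h$ and then applied the rigidity theorem of Bloch and Esnault \cite{BE}. Yi's proof for all types passes through the geometric Langlands correspondence. It chooses a generic oper structure on $\nabla$, localizes modules over the affine Kac-Moody algebra at the critical level, and identifies the result with the Hecke eigensheaf of \cite{HNY,Zhu}.

The simplest earlier proof of Corollary \ref{c:rigid} for all types that we know is that of Hohl and Jakob \cite{HJ}, which also covers several other families of connections. It uses the irregular Riemann-Hilbert correspondence to pass to Stokes-filtered $G$-local systems, describes their moduli by the braid variety attached to the formal type at $\infty$, and concludes with Steinberg's cross-section.

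Our proof of Theorem \ref{t:main} works directly with the connection form. It needs neither of these two correspondences, nor a cross-section theorem, nor the classification of formal connections of slope $1/h$. Its inputs are Deligne's extension at a regular singular point, the triviality of $G$-bundles on $\bA^1$, the Jacobson-Morozov theorem, the Bruhat decomposition, and the basic properties of alcoves.

\subsection{Outline of the proof of Theorem \ref{t:main}}

\subsubsection{Slopes and weighted degrees}
A rational cocharacter $y$ of $T$ gives $t^n\fg_\alpha$ the weight $\alpha(y)+n$, and so assigns a degree $\deg_yA$ to each $A\in\fg[t]$. These weights come from the filtrations of Moy and Prasad \cite{MP}. Bremer and Sage \cite[Theorem 2.14]{BS} proved that the slope of an irregular formal connection is its least possible degree, when $y$ and the formal trivialization both vary. The technique of improving a nilpotent leading term by a shearing transformation adapted to an $\mathfrak{sl}_2$-triple is older; see \cite{BV}.

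Our main observation is that this improvement can be made by \emph{polynomial} gauge transformations that respect the residue at $0$. The reduction at $\infty$ then produces a global normal form (Proposition \ref{p:min}). This normal form can be viewed as a combination of the Bremer-Sage theorem with the Birkhoff decomposition, but we prove it without using either.

\subsubsection{Our strategy}
There are three steps.
\begin{itemize}
\item Step 1: Use the hypothesis at $0$ to write $\nabla=\td+A\dtt$, where $A$ is a polynomial involving only affine roots that are positive on the fundamental alcove.
\item Step 2: Vary $A$ and $y$ so as to minimize $\deg_yA$. The minimum is the slope $1/h$.
\item Step 3: Show that the affine roots of top degree in $A$ are the simple affine roots of some alcove. They are positive on the fundamental alcove, so the two alcoves coincide. This leaves no room for terms of lower degree.
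\end{itemize}

Both halves of Step 3 have precedents. Kamgarpour and Sage \cite[\S3]{KS} showed that a non-nilpotent leading term of degree $1/h$ can occur only at the barycenter of an alcove. The comparison of the two alcoves parallels the argument of \cite[\S2]{HNY} that determines the support of the automorphic sheaf. Connections with an Iwahori structure at $0$ and a Moy-Prasad condition at $\infty$ are also studied in \cite{BBMY,JY}.

\subsection{Further directions}

\subsubsection{Other slopes}
Proposition \ref{p:min} holds for every positive slope, and the value $1/h$ enters only in \S\ref{s:proof}. It may therefore be useful for the generalized Kloosterman connections, whose rigidity is proved in \cite{HJ} by means of Stokes data. We do not pursue this here.

\subsubsection{Positive characteristic}
Xu and Yi \cite{XY} use the rigidity of the connection to prove the rigidity of the associated overconvergent isocrystal. Our argument manipulates connection forms, and we do not know an $\ell$-adic version of it.

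\subsection{Notations}
We write $B^-$ for the Borel subgroup opposite to $B$, and $\fn^-$ for the Lie algebra of its unipotent radical. We put $\fg_0=\ft=\Lie(T)$, and regard $\faQ=X_*(T)\otimes\bQ$ and $\fa=X_*(T)\otimes\bR$ as subsets of $\ft$. The \emph{weights} of $X\in\fg$ are those $\alpha\in\Phi\cup\{0\}$ for which $X$ has a nonzero component in $\fg_\alpha$. A gauge transformation $g$ takes $\td+A\dtt$ to $\td+(g\cdot A)\dtt$, where
\[
g\cdot A=\Ad_gA-t\frac{\td g}{\td t}g^{-1}.
\]

\section{The weighted degree}
In this section we recall the definitions of slopes and alcoves, and attach a degree and a leading term to a polynomial connection form.

\subsection{Recollection on slopes and affine roots}

\subsubsection{}\label{sss:slope}
We use the definition of slope from \cite[\S5]{FG}. A $G$-connection has slope $r>0$ at $\infty$ if, over $\bC(\!(t^{-1/m})\!)$ for some $m\geq1$, it is gauge equivalent to
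\[
\td+(t^rX+\text{lower powers of }t)\dtt,\qquad X\in\fg\text{ not nilpotent}.
\]
It has slope $0$ if it is equivalent to a form with no positive power of $t$. The slope does not depend on the choices made; see also \cite{BS} and \cite[\S\S1--2]{KS}.

\subsubsection{}\label{sss:alcoves}
An \emph{affine root} is a nonzero function $\psi=\alpha+n$ on $\fa$, with $\alpha\in\Phi\cup\{0\}$ and $n\in\bZ$. An \emph{alcove} is a connected component of the set where no affine root vanishes. Every alcove $C$ is an open simplex $\{\beta_0>0,\dots,\beta_\ell>0\}$ with vertices in $\faQ$, cut out by its \emph{simple affine roots} $\beta_0,\dots,\beta_\ell$. These have two standard properties:
\begin{enumerate}
\item[(a)] every affine root that is positive on $C$ is a sum of $\beta_i$'s, with repetitions allowed;
\item[(b)] $\sum_{i=0}^\ell m_i\beta_i=1$ for some positive integers $m_i$ with $\sum_{i=0}^\ell m_i=h$.
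\end{enumerate}
We take as fundamental alcove the alcove $C_0$ whose simple affine roots are
\begin{equation}\label{eq:C0}
1+\theta,\ -\alpha_1,\ \dots,\ -\alpha_\ell.
\end{equation}
For $C_0$, properties (a) and (b) hold because $\theta$ is the highest root and has height $h-1$. The general case follows because the affine Weyl group permutes the alcoves transitively \cite[Ch.~VI, \S2]{Bou}.

\subsection{Degrees and leading terms}

\subsubsection{}
Put
\[
\fI=\fn^-+t\fg[t],\qquad I=\{g\in G(\bC[t])\mid g(0)\in B^-\}.
\]
The gauge action of $I$ preserves $\fI$, since $B^-$ normalizes $\fn^-$ and $t\frac{\td g}{\td t}g^{-1}\in t\fg[t]$. The space $\fI$ is the direct sum of the $t^n\fg_\alpha$ over the affine roots $\alpha+n$ that are positive on $C_0$.

Write a nonzero $A\in\fI$ as $A=\sum_{\psi=\alpha+n}t^nA_\psi$ with $A_\psi\in\fg_\alpha$. Let $\supp(A)$ be the finite set of $\psi$ with $A_\psi\neq0$. For $y\in\fa$, define
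\[
\deg_yA=\max_{\psi\in\supp(A)}\psi(y),\qquad S_y(A)=\{\psi\in\supp(A)\mid\psi(y)=\deg_yA\}.
\]
The \emph{leading term} of $A$ at $y$ is $X=\sum_{\psi\in S_y(A)}A_\psi\in\fg$. Distinct affine roots with the same value at $y$ have distinct linear parts. So there is no cancellation in this sum, and the weights of $X$ are exactly the linear parts of the elements of $S_y(A)$. Since $\supp(A)$ is finite, for $\xi\in\fa$ we obtain
\begin{equation}\label{eq:move}
\alpha(\xi)>0\text{ for all weights $\alpha$ of $X$}\quad\Longrightarrow\quad\deg_{y-\epsilon\xi}A<\deg_yA\text{ for all small }\epsilon>0.
\end{equation}

\subsubsection{}
For $y\in\faQ$, choose $m\geq 1$ with $my\in X_*(T)$ and put $t^y=(my)(t^{1/m})$. This \emph{shearing transformation} acts by
\begin{equation}\label{eq:shear}
t^y\cdot A=\sum_{\psi\in\supp(A)}t^{\psi(y)}A_\psi-y.
\end{equation}
Thus $t^y\cdot A$ contains a positive power of $t$ if and only if $r=\deg_yA$ is positive. In that case its highest term is $t^rX$, where $X$ is the leading term of $A$ at $y$.

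\section{A minimality property}
Throughout this section, $\Omega\subset\fI$ is an orbit for the gauge action of $I$. The connections $\td+A\dtt$ with $A\in\Omega$ are all isomorphic. We assume that their slope $\nu$ at $\infty$ is positive; in particular $0\notin\Omega$.

\begin{prop}\label{p:min}
The function $(A,y)\mapsto\deg_yA$ on $\Omega\times\faQ$ has a minimum, and this minimum is $\nu$.
\end{prop}

We first show that the minimum exists, and then that a pair with nilpotent leading term cannot attain it.

\subsection{Existence of a minimum}

\begin{lem}\label{l:exists}
The function $\deg_yA$ on $\Omega\times\faQ$ is positive and has a minimum.
\end{lem}
\begin{proof}
If $\deg_yA\leq0$, then \eqref{eq:shear} gives $\nu=0$. This proves positivity.

Consider the hyperplanes $\psi=\psi'$ in $\fa$, where $\psi$ and $\psi'$ are affine roots with different linear parts. Each has an equation $\gamma(y)=n$, with $n\in\bZ$ and $\gamma$ in a fixed finite subset of $X^*(T)$. They include the walls of all alcoves (take $\psi'=1$), so they cut $\fa$ into compact polytopes. By Cramer's rule, there is an integer $M\geq 1$ such that all vertices of these polytopes lie in $\frac1MX_*(T)$.

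For each $A$, the function $y\mapsto\deg_yA$ is affine on each polytope, so its minimum there is attained at a vertex. We may therefore restrict $y$ to $\frac1MX_*(T)$. The degree then takes values in the well-ordered set $\frac1M\bZ_{>0}$.
\end{proof}

\subsection{Lowering the degree}

\begin{lem}\label{l:lower}
Let $(A,y)\in\Omega\times\faQ$. If the leading term $X$ of $A$ at $y$ is nilpotent, then there is $(A',y')\in\Omega\times\faQ$ with $\deg_{y'}A'<\deg_yA$.
\end{lem}
\begin{proof}
Put $r=\deg_yA>0$. The element $\sigma=\exp(2\pi iy)\in T$ has finite order. Its connected centralizer $L$ is a reductive group with maximal torus $T$, whose roots are the $\alpha\in\Phi$ with $\alpha(y)\in\bZ$. Every weight $\alpha$ of $X$ satisfies $\alpha(y)\in r+\bZ$, so $\Ad_\sigma X=e^{2\pi ir}X$. For $\eta\in\faQ$, write $\fu_\eta=\bigoplus_{\alpha(\eta)>0}\fg_\alpha$.

We first move $X$ into some $\fu_\eta$ by an element of $L$. By the Jacobson-Morozov theorem, there is $H\in\fg$ with $[H,X]=2X$. The same equation holds for $\Ad_\sigma H$, so after averaging over the powers of $\sigma$ we may assume $H\in\Lie(L)$. It also holds for the semisimple part of $H$, so we may assume $\Ad_kH\in\ft$ for some $k\in L$. Then $\alpha(\Ad_kH)=2$ for all weights $\alpha$ of $\Ad_kX$. This system of linear equations has rational coefficients, so it also has a solution $\eta\in\faQ$. Thus $\Ad_kX\in\fu_\eta$.

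Next we replace $k$ by an element compatible with $I$. Fix $x\in C_0$, and consider two Borel subgroups $B_1,B_2$ of $L$ containing $T$. Let $B_1$ be one for which $\eta$ is dominant; it preserves $\fu_\eta$. Let $B_2$ be the one whose roots satisfy $\alpha(x-y)>0$. This makes sense because a root $\alpha$ of $L$ has $\alpha(y)\in\bZ$ and $\alpha(x)\notin\bZ$. By the Bruhat decomposition of $L$, we can write $k=b_1wb_2$ with $b_i\in B_i$ and $w$ normalizing $T$. Then
\[
\Ad_{b_2}X=\Ad_w^{-1}\Ad_{b_1}^{-1}\Ad_kX\in\fu_\xi,\qquad\text{where }\xi=w^{-1}\eta\in\faQ.
\]

We claim that $g=t^{-y}b_2t^y$ lies in $I$. The group $B_2$ is generated by $T$, which commutes with $t^y$ and lies in $I$, and by the elements $\exp(cE_\alpha)$, where $c\in\bC$ and $\alpha$ is a root of $B_2$. For such $\alpha$, put $n=-\alpha(y)\in\bZ$. The affine root $\alpha+n$ is positive at $x$, so $t^nE_\alpha\in\fI$. Hence
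\[
t^{-y}\exp(cE_\alpha)t^y=\exp(ct^nE_\alpha)\in I,
\]
which proves the claim.

Now $A'=g\cdot A$ lies in $\Omega$, and
\[
t^y\cdot A'=b_2\cdot(t^y\cdot A)=t^r\Ad_{b_2}X+\text{lower powers of }t.
\]
By \eqref{eq:shear}, $A'$ has degree $r$ and leading term $\Ad_{b_2}X\in\fu_\xi$ at $y$. By \eqref{eq:move}, we can take $y'=y-\epsilon\xi$ for a small rational $\epsilon>0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:min}}
By Lemma \ref{l:exists}, the minimum is attained at some pair $(A,y)$, and its value $r$ is positive. By Lemma \ref{l:lower}, the leading term $X$ of $A$ at $y$ is not nilpotent. Since the highest term of $t^y\cdot A$ is $t^rX$, the definition in \S\ref{sss:slope} gives $\nu=r$. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
Let $\nabla$ satisfy the two hypotheses of the theorem.

\subsection{A polynomial connection form}
A vector bundle with connection that is regular singular at $0$ with unipotent monodromy has a unique extension across $0$ on which the connection has a logarithmic pole with nilpotent residue. This extension is exact and compatible with tensor products \cite[Ch.~II, Proposition 5.2]{De}. Applying it to all representations of $G$, we extend the $G$-bundle underlying $\nabla$ to $\bA^1$, so that $\nabla$ has a logarithmic pole at $0$ with nilpotent residue.

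Every $G$-bundle on $\bA^1$ is trivial. Indeed, it is trivial over $\bC(t)$ by \cite[Theorem 1.9]{St}, so it reduces to $B$ because $G/B$ is proper; and $B$-bundles are trivial because $H^1(\bA^1,\bGm)$ and $H^1(\bA^1,\bGa)$ vanish.

Thus $\nabla\simeq\td+A\dtt$ with $A\in\fg[t]$ and $A(0)$ nilpotent. After a constant gauge transformation we have $A(0)\in\fn^-$, that is, $A\in\fI$. By Proposition \ref{p:min}, after replacing $A$ within its $I$-orbit, we can find $y\in\faQ$ such that
\begin{equation}\label{eq:minimal}
\frac1h=\deg_yA\leq\deg_{y'}A\qquad\text{for all }y'\in\faQ.
\end{equation}

\subsection{The leading term}
Choose an alcove $C$ whose closure contains $y$, and let $\beta_0,\dots,\beta_\ell$ be its simple affine roots. Thus $\beta_i(y)\geq0$ for all $i$.

\begin{lem}\label{l:simple}
The elements of $\supp(A)$ that are positive on $C$ are exactly $\beta_0,\dots,\beta_\ell$.
\end{lem}
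\begin{proof}
Each $\psi\in S_y(A)$ is positive at $y$, hence on $C$. By \S\ref{sss:alcoves}(a), it is a sum of $\beta_i$'s.

Suppose some $\beta_j$ occurs in none of these sums. Let $v$ be the vertex of $C$ at which all $\beta_i$ with $i\neq j$ vanish. Every $\psi=\alpha+n\in S_y(A)$ then vanishes at $v$, so $\alpha(y-v)=\psi(y)-\psi(v)>0$. By \eqref{eq:move} with $\xi=y-v$, this contradicts \eqref{eq:minimal}.

So each $\beta_j$ is a summand of some $\psi\in S_y(A)$, and therefore $\beta_j(y)\leq\psi(y)=1/h$. By \S\ref{sss:alcoves}(b),
\[
1=\sum_{j=0}^\ell m_j\beta_j(y)\leq\frac1h\sum_{j=0}^\ell m_j=1.
\]
Hence $\beta_j(y)=1/h$ for every $j$.

A sum of two or more $\beta_i$'s now has value at least $2/h>\deg_yA$ at $y$. So every element of $\supp(A)$ that is positive on $C$ is a single $\beta_i$. Each $\beta_j$ is a summand of such an element, so each $\beta_j$ lies in $\supp(A)$.
\end{proof}

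\subsection{Identification of alcoves}
Since $A\in\fI$, every element of $\supp(A)$ is positive on $C_0$. By Lemma \ref{l:simple} this applies to $\beta_0,\dots,\beta_\ell$. Hence $C_0\subset C$, and so $C_0=C$. The lemma now says that the whole of $\supp(A)$ is the set \eqref{eq:C0}. In other words,
\[
A=c_0tE+\sum_{i=1}^\ell c_iE_{-\alpha_i},\qquad c_0,\dots,c_\ell\in\bC^\times.
\]
The simple roots are linearly independent, so there is $\tau\in T$ with $\alpha_i(\tau)=c_i$ for $1\leq i\leq\ell$. Then $\tau\cdot A=N+\lambda tE$ with $\lambda=c_0\theta(\tau)\neq0$. Therefore $\nabla\simeq\nabla_{\FG,\lambda}$, and Theorem \ref{t:main} is proved. \qed

\end{document}
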